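\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\newcommand{\ri}{\mathfrak{o}}
\newcommand{\mi}{\mathfrak{p}}
\newcommand{\p}{\varpi}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\As}{\mathrm{As}}
\newcommand{\ur}{\mathrm{ur}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\bPi}{\boldsymbol{\Pi}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}

\title{On local newforms for all irreducible representations of odd unitary groups}
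\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be the quasi-split unitary group in $2n+1$ variables attached to a quadratic extension $E/F$ of $p$-adic fields. The extension may be ramified, and $p$ may be $2$. For a family $\{K_m\}$ of open compact subgroups extending that of Miyauchi, we compute the dimension of the space of $K_m$-fixed vectors in every irreducible representation of $G$. We decide which representations have newforms, and we prove that a newform is unique up to scalars and occurs at the Artin conductor. Every generic representation has a newform, and the Whittaker functional does not vanish on it.
\end{abstract}

\maketitle

\section*{Introduction}

A theory of local newforms selects a line in a representation of a $p$-adic group, and recovers the conductor as the first level at which a fixed vector appears. Such theories are due to Casselman \cite{Cas73} for $\GL(2)$, to Jacquet, Piatetski-Shapiro and Shalika \cite{JPSS81} and Reeder \cite{Reeder} for $\GL(n)$, and to Roberts and Schmidt \cite{RS} for $\mathrm{PGSp}(4)$. For unramified $\U(2,1)$ with $p\neq2$, Miyauchi \cite{M1} proved that generic representations have newforms, and that newforms have multiplicity one in any irreducible representation. His later papers \cite{M2,M3,M4} treat the induced representations and the $L$- and $\varepsilon$-factors of that group.

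Let $E/F$ be any quadratic extension of finite extensions of $\mathbf{Q}_p$. We write $\ri$, $\mi=\p\ri$ and $q$ for the ring of integers of $E$, its maximal ideal and the order of its residue field. Let $e$ be the ramification index and $\mi^d$ the different of $E/F$. For $n\geq1$, let $G\subset\GL_{2n+1}(E)$ be the unitary group of the antidiagonal matrix with entries $1$. For an integer $\ell\geq0$ put, in blocks of sizes $n,1,n$,
\[
K(\ell)=\begin{pmatrix}\ri&\ri&\mi^{-\ell}\\ \mi^\ell&1+\mi^\ell&\ri\\ \mi^\ell&\mi^\ell&\ri\end{pmatrix}\cap G .
\]
A \emph{level} is an integer $m\geq0$ divisible by $e$, and we set $K_m=K(m+d)$. In the unramified case these are the groups of \cite{M1,AOY}.

For an irreducible admissible representation $(\pi,V)$ of $G$, let $V(m)$ be the space of $K_m$-fixed vectors. If some $V(m)$ is non-zero, let $N_\pi$ be the least such level. The non-zero vectors in $V(N_\pi)$ are the \emph{newforms} of $\pi$. Let $\phi$ be the $L$-parameter of $\pi$, regarded as a $(2n+1)$-dimensional Weil--Deligne representation of $E$, and let $c=c(\phi)$ be its Artin conductor. For a level $m$ we always write
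\[
m-c=2j+\epsilon,\qquad j\in\Z,\ \epsilon\in\{0,1\}.
\]
The strongest earlier results known to us are due to Atobe, Oi and Yasuda \cite{AOY} and to Cheng \cite{Cheng}; see also Dang \cite{Dang}.

\begin{thm}[\cite{AOY,Cheng}]
Suppose that $E/F$ is unramified and $p\neq2$. If $\pi$ is generic, then $N_\pi=c$ and $\dim V(m)=\binom{n+j}{j}$ for $m\geq c$. If $\pi$ is tempered, then it has a newform only when it is generic, and the Whittaker functional does not vanish on the newform.
\end{thm}

This leaves open the ramified extensions and the prime $2$. For $n\geq2$ it also leaves open the non-tempered non-generic representations, and the value of the Whittaker functional on non-tempered newforms. We settle all of these.

Let $\phi_\ur\subset\phi$ be the space of inertia invariants in the kernel of the monodromy operator. Write
\[
L(s,\phi)=\prod_{i=1}^{2n+1}(1-\alpha_iq^{-s})^{-1},\qquad A(X)=\prod_{i=1}^{2n+1}(1-q^{-1/2}\alpha_iX),
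\]
where some $\alpha_i$ may be zero. The adjoint $L$-function of $\pi$ is the Asai $L$-function $L(s,\As^-\phi)$ of \cite[\S7]{GGP}. We compare it with
\[
L(s,\As^-\phi_\ur)=\prod_{i<i'}(1-\alpha_i\alpha_{i'}q^{-s})^{-1}\prod_i(1+\alpha_iq^{-s/2})^{-1},
\]
where the last product is omitted if $e=2$. Let $t$ be the largest degree of a polynomial $g$ such that $g(X+X^{-1})$ divides $(1+X)^{2-e}A(X)$ in $\C[X^{\pm1}]$.

\begin{thm}[Existence, multiplicity one and dimensions]\label{thm:A}
Let $(\pi,V)$ be any irreducible admissible representation of $G$, and let $\pi_0$ be the tempered representation of a unitary group in its Langlands data.

(i) $\pi$ has a newform if and only if $\pi_0$ is generic and $L(s,\As^-\phi)$ and $L(s,\As^-\phi_\ur)$ have the same order at $s=1$.

(ii) If $\pi$ has a newform, then $N_\pi=c$ and $\dim V(N_\pi)=1$.

(iii) If $\pi$ has a newform and $m\geq c$ is a level, then
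\[
\dim V(m)=\begin{cases}0&\text{if $\epsilon=1$ and $A(-1)=0$,}\\[1mm] \dbinom{n-t+j}{j}&\text{otherwise.}\end{cases}
\]
\end{thm}

When $E/F$ is ramified, $c$ is even, so $\epsilon=1$ does not occur. For generic representations we have more precise information. Below, $\delta_H$ is the modulus character of the Borel subgroup of $H=\U(n,n)\subset G$, and $s_\lambda$ is the Schur polynomial.

\begin{thm}[Generic representations]\label{thm:B}
Let $(\pi,V)$ be an irreducible generic representation of $G$.

(i) $\pi$ has a newform $v$, and $\dim V(m)=\binom{n+j}{j}$ for all levels $m\geq c$. All these spaces are obtained from $v$ by level raising operators and spherical Hecke operators of $H$.

(ii) The Whittaker function of $v$ satisfies $W_v(1)\neq0$, and
\[
\sum_{\lambda_1\geq\dots\geq\lambda_n\geq0}W_v(\p^\lambda)\,\delta_H^{-1/2}(\p^\lambda)\,s_\lambda(X)
=W_v(1)\prod_{i<i'}(1-q^{-1}X_iX_{i'})\prod_{i=1}^n\frac{1-q^{-e/2}X_i^e}{A(X_i)} .
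\]
\end{thm}

The proof in \cite{AOY} rests on a fundamental lemma for $K_m$. We argue differently, and study the vectors fixed by $K_m\cap H$ as a module over the spherical Hecke algebra of $H$. Several ingredients have precedents. Realizing such a module in a polynomial ring by zeta integrals goes back to \cite{JPSS81,Reeder}, and is used for $G$ in \cite{Cheng}. The recognition of oldforms through the mirabolic subgroup follows \cite{RS,M1}. Tempered representations are restricted to $H$ in \cite{AOY}, and Chan and Savin \cite{ChS} combine Iwahori--Hecke algebras with derivatives for $\GL(n)$. Our comparison of inner products with Whittaker functions is in the spirit of \cite{LM15}.

Like \cite{AOY,Cheng}, we use the local Langlands correspondence of \cite{Mok}, whose proof assumes the twisted weighted fundamental lemma (see \cite{AGIKMS}). We also use the comparisons of $\gamma$-factors in the preprints \cite{AGIKMS,CW}. We do not treat Gross's parallel conjecture for $\mathrm{SO}(2n+1)$, for which see \cite{Cheng2}.

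Section 1 fixes notation, and section 2 describes the groups $K_m$. Sections 3 and 4 contain what we need from the $P_{n+1}$-theory and from zeta integrals. Tempered representations are treated in section 5. In section 6 we deform to standard modules and prove the main theorems.

\section{Preliminaries}

This section lists our notation and the facts about $L$-parameters that we quote.

Let $b_1,\dots,b_n,b_0,b_{-n},\dots,b_{-1}$ be the standard basis of $E^{2n+1}$, and let $H$ be the stabilizer of $b_0$ in $G$. Let $B$ be the upper triangular Borel subgroup and $U$ its unipotent radical. Let $P=MN$ be the stabilizer of $\langle b_1,\dots,b_n\rangle$, and $\hat N$ the opposite of $N$. We write $\GL_r=\GL_r(E)$, and $U_r$ for its upper unipotent subgroup. We embed $\GL_r$ in the upper left corner of $\GL_n$, and $\GL_n$ in $M\cap H$. Put $N_H=N\cap H$ and $P_H=\GL_nN_H$. For $\lambda\in\Z^n$, put $\p^\lambda=\mathrm{diag}(\p^{\lambda_1},\dots,\p^{\lambda_n})\in\GL_n$. With $|\p|=q^{-1}$, the modulus characters satisfy
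\[
\delta_{P_H}(g)=|\det g|^n,\qquad \delta_B(\p^\lambda)=q^{-\sum\lambda_i}\delta_H(\p^\lambda).
\]
Averaging over a compact group $K$ is denoted by $\pr_K$.

Fix a character $\psi_E$ of $E$ with conductor $\ri$, and put $\psi(u)=\psi_E(u_{12}+\dots+u_{n,n+1})$ for $u\in U$. A representation of finite length is \emph{of Whittaker type} if it has a non-zero $(U,\psi)$-functional $l$, unique up to scalars. We then put $W_v(g)=l(gv)$.

For $s\in\C^k$ consider the normalized induced representation
\[
\Pi_s=\tau_1|\det|^{s_1}\times\dots\times\tau_k|\det|^{s_k}\rtimes\pi_0 ,
\]
where $\tau_i$ and $\pi_0$ are irreducible and tempered, and $k\geq0$. Let $\tau^*$ denote the conjugate dual of $\tau$, and put
\[
\phi_s=\phi_{\pi_0}\oplus\bigoplus_i\bigl(\phi_{\tau_i}|\cdot|^{s_i}\oplus\phi_{\tau_i^*}|\cdot|^{-s_i}\bigr),\qquad \cB=\C[q^{\pm s_1},\dots,q^{\pm s_k}].
\]
The conductor of $\phi_s$ does not depend on $s$. The \emph{positive chamber} is the set where $\mathrm{Re}\,s_1>\dots>\mathrm{Re}\,s_k>0$. We use the following facts; see \cite{Mok} and \cite[\S\S8--10]{GGP}.

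\smallskip
(L1) Every irreducible $\pi$ is the unique irreducible quotient of a \emph{standard module} $\Pi_\sigma$, with $\sigma$ real and in the positive chamber. Its parameter is $\phi_\sigma$. If $\pi$ is generic, then $\pi=\Pi_\sigma$ \cite{Muic}.

(L2) For imaginary $s$, $\Pi_s$ is a direct sum of tempered representations with parameter $\phi_s$. Exactly one summand is generic if $\pi_0$ is generic, and none is otherwise. For a tempered parameter, $|\alpha_i|\leq1$ and $A$ has real coefficients.

(L3) The central character satisfies $\omega_\pi(x/\bar x)=\det\phi(x)$ for $x\in E^\times$.

(L4) Let $\pi_0$ be generic. Then $\Pi_s$ is of Whittaker type for every $s$, and its Jacquet functional $l_s$ is non-zero and depends polynomially on the $q^{\pm s_i}$ \cite{CS}. Let $\Pi'_s$ be induced from the $\tau_i^*|\det|^{-s_i}$ and $\pi_0$, with Jacquet functional $l_s'$. Let $\cM(s):\Pi_s\to\Pi'_s$ be the long intertwining operator. It converges at $\sigma$, where its image is $\pi$. Write $\As^-\phi_s=\fn_-\oplus\mathfrak m\oplus\fn_+$, according as the exponent of a summand is negative, zero or positive on the positive chamber. Then $l_s=C(s)\,l'_s\circ\cM(s)$, where
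\[
C(s)\in\cB^\times\cdot L(1,\fn_-)/L(0,\fn_+).
\]
This is Shahidi's formula \cite[Theorem 3.5]{Shahidi}, together with the comparison of his factors with Artin factors in \cite{Henniart} and \cite[Appendix A]{AGIKMS}.

\section{Local newforms}

We now describe the structure of $K_m$ and the spherical representations of $H$.

Let $m$ be a level and $\ell=m+d$. Put $R_m=K_m\cap H$, and let $\eta$ be the element $\p^{-1}1_n$ of $\GL_n$. Then $R_{m+2}=\eta R_m\eta^{-1}$. The groups $\eta^{-i}K_{m+2i}\eta^{i}$ decrease with $i$, and their intersection is $R_m$. Hence every smooth $R_m$-fixed vector is fixed by one of them. We regard $E^1_\ell=\{x\in1+\mi^\ell\mid x\bar x=1\}$ as a central subgroup of $G$.

\begin{lem}\label{lem:K}
(i) $K_m$ is generated by $R_m$, $K_m\cap N$ and $E^1_\ell$. The middle column maps $K_m\cap N$ onto $\ri^n$.

(ii) The group $\Gamma=K(\ell)\cap K(\ell+1)$ equals $(K_m\cap N)(\Gamma\cap M)(\Gamma\cap\hat N)$. Moreover $\Gamma\cap M\subset E^1_\ell\,\GL_n(\ri)$ and $\Gamma\cap\hat N\subset\eta^{-1}K_{m+2}\eta$.

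(iii) If $m\leq1$, then $G=BK_m$.
\end{lem}

\begin{proof}
The group $K_m$ stabilizes $L=\sum_{i>0}\ri b_i+\sum_{i\leq0}\mi^\ell b_i$. Non-zero elements of trace zero have valuation congruent to $d$ modulo $e$. So we can multiply the hermitian form by an element of valuation $-\ell$ which lies in $F$ if $e=1$, and has trace zero if $e=2$. The induced form on $L/\p L$ is then hermitian, respectively alternating. Its radical is spanned by $\p^\ell b_0$ if $\ell>0$, and is zero if $\ell=0$. Let $\bar L$ be the quotient by the radical. The group $R_m$ contains representatives of the Weyl group.

Suppose that $y_1,\dots,y_n\in L$ span a totally isotropic subspace $\mathcal Y$ and are independent in $\bar L$. The Weyl translates of the big cell cover the set of maximal isotropic subspaces of $\bar L$. So, after applying an element of $R_m$, the top $n\times n$ block of the matrix $(y_1,\dots,y_n)$ lies in $\GL_n(\ri)$. The other entries lie in $\mi^\ell$. Therefore
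\begin{equation}\label{eq:gauss}
\mathcal Y\in R_m(K_m\cap\hat N)\langle b_1,\dots,b_n\rangle .
\end{equation}

(i) Taking $y_i=gb_i$ for $g\in K_m$ gives $K_m=R_m(K_m\cap\hat N)(K_m\cap M)(K_m\cap N)$. Here $K_m\cap M=E^1_\ell\,\GL_n(\ri)$, and $K_m\cap\hat N$ is conjugate to $K_m\cap N$ under $R_m$. For the second assertion choose $\xi\in\mi^{-d}$ with $\xi+\bar\xi=1$. Given $x\in\ri^n$, put $x'=(\bar x_n,\dots,\bar x_1)$. The element of $N$ with middle column $x$ and upper right block $-\xi xx'$ lies in $K_m$.

(ii) The top left block of an element of $\Gamma$ lies in $\GL_n(\ri)$. The same elimination therefore applies inside $\Gamma$, without a Weyl element. Taking inverses gives the stated order of the factors. The inclusions are read off from the matrices.

(iii) Suppose that an isotropic vector of $L$ has non-zero image in the radical. It has the form $y+y_0b_0$, with $y\in\p L\cap b_0^\perp$ and $y_0$ of valuation $\ell$. The norm of $y$ lies in $\p\bar\p\,\mathrm{tr}_{E/F}(\mi^\ell)$, so its valuation is at least $\ell+d+2>2\ell$. This is a contradiction. Hence (\ref{eq:gauss}) holds for every maximal isotropic $\mathcal Y$, and $G=K_mP=K_mB$.
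\end{proof}

\begin{lem}\label{lem:center}
If $m\geq c(\phi)$, then $\omega_\pi$ is trivial on $E^1_\ell$.
\end{lem}

\begin{proof}
Write $\ri=\ri_F[\xi]$, with $\xi=\p$ if $e=2$. Then $\xi-\bar\xi$ has valuation $d$. An element of $E^1_\ell$ has the form $x/\bar x$, where $x=y+y'\xi$ and $y,y'$ generate $\ri_F$. We have $\mathrm{ord}(y')+d-\mathrm{ord}(x)\geq m+d$. This forces $x$ to be a unit, and $y'\in\mi^m$. So $x\in F^\times(1+\mi^m)$ if $m>0$, and $x\in\ri^\times$ if $m=0$. The claim follows from (L3) and $c(\det\phi)\leq c(\phi)$.
\end{proof}

The group $R_m$ contains $\GL_n(\ri)$. By the above remark on elements of trace zero, it also contains a copy of $\mathrm{SL}_2(\ri_F)$ for each long root of $H$. So it is a special maximal compact subgroup of $H$.

Let $X=(X_1,\dots,X_n)$, $\det X=X_1\cdots X_n$ and $Y_i=X_i+X_i^{-1}$. The Satake isomorphism identifies the Hecke algebra of $(H,R_m)$ with the ring $\cS$ of symmetric polynomials in the $Y_i$. Let $\cS_j\subset\cS$ consist of the elements of degree at most $j$ in each $Y_i$. Then $\dim\cS_j=\binom{n+j}{j}$ for $j\geq0$, and $\cS_j=0$ for $j<0$. Put
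\[
D(X)=\prod_{i<i'}(1-X_iX_{i'})\prod_i(1-X_i^e),\qquad\Theta(X)=\prod_i(1+X_i).
\]
The Harish-Chandra functions of $\GL_n$ and $H$ are \cite{Cas80}
\[
\mathbf c_n=\prod_{i<i'}\frac{1-q^{-1}X_i/X_{i'}}{1-X_i/X_{i'}},\qquad \mathbf c_H=\mathbf c_n\,\frac{D(q^{-1/2}X)}{D(X)} .
\]
The spherical Plancherel measures are multiples of $|\mathbf c_n|^{-2}dX$ and $|\mathbf c_H|^{-2}dX$ on the unit torus $\T$, with no other spectrum \cite{Mac}.

For $x\in(\C^\times)^n$, let $\tau_x$ be the unramified principal series of $\GL_n$ with parameter $x$, and put $\Sigma_x=\mathrm{Ind}_{P_H}^H\tau_x$. Let $\Omega$ be the set of $x$ with $0<|x_i|\leq1$ for all $i$. Put $\Omega^\circ=\Omega$ if $e=2$, and $\Omega^\circ=\{x\in\Omega\mid\Theta(x)\neq0\}$ if $e=1$.

\begin{lem}\label{lem:cyclic}
Let $x\in\Omega$ with $|x_1|\leq\dots\leq|x_n|$. If $x\in\Omega^\circ$, then $\Sigma_x$ is generated by its $R_m$-fixed line. Otherwise it is generated by its $R_m$-fixed and $R_{m+1}$-fixed lines together.
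\end{lem}

\begin{proof}
The $x_i$ of absolute value $1$ define a unitary principal series $\Sigma'$ of a smaller even unitary group. Its $R$-group is $(\Z/2)^r$, where $r$ counts the distinct inducing characters whose restriction to $F^\times$ is the quadratic character of $E/F$ \cite{Goldberg,Keys}. So $\Sigma'$ is irreducible if $x\in\Omega^\circ$. Otherwise it has two summands. They are induced from the two constituents of the reducible unitary unramified principal series of $\U(1,1)$. One of these is spherical for each of the two classes of hyperspecial subgroups.

Thus $\Sigma_x$ is a sum of one or two standard modules, each containing one of the stated lines. The numerator of $\mathbf c_H$ is non-zero at $x$. By the Gindikin--Karpelevich formula, each line survives in the corresponding Langlands quotient. It therefore generates its standard module.
\end{proof}

\section{$P_{n+1}$-theory}

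Let $P_r\subset\GL_r$ be the mirabolic subgroup. We have $\GL_nN/N_H\simeq P_{n+1}$, and $U/N_H$ corresponds to $U_{n+1}$.

Let $\Pi$ be a representation of $G$ of finite length which is of Whittaker type or has no Whittaker functional. We apply \cite[\S3]{BZ} to the $P_{n+1}$-module $\Pi_{N_H}$. It has a submodule $\cG$, which is the irreducible module $\mathrm{ind}_{U_{n+1}}^{P_{n+1}}\psi$ in the first case and is zero in the second. The quotient $\Pi_{N_H}/\cG$ has no Whittaker functional. The map $v\mapsto W_v|_{\GL_n}$ factors through $\Pi_{N_H}$ and is injective on $\cG$.

Let $I\subset R_m$ be the standard Iwahori subgroup of $H$. We identify $\cS$ with the center of its Hecke algebra.

\begin{lem}\label{lem:torsion}
There is a non-zero $z\in\cS$ such that, for every $u\in\Pi^I$, the image of $zu$ in $\Pi_{N_H}$ lies in $\cG$. Moreover $zu=0$ if $\cG=0$ or $W_u|_{\GL_n}=0$.
\end{lem}

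\begin{proof}
The derivatives of $\Pi_{N_H}$ are obtained from the Jacquet modules of $\Pi$ along maximal parabolic subgroups by taking Whittaker coinvariants in the unitary factor. So they have finite length. Hence $\Pi_{N_H}/\cG$ has a finite filtration whose pieces, restricted to $\GL_n$, are parabolically induced from $\tau\otimes\mathrm{ind}_{U_{n-r}}^{\GL_{n-r}}\psi$. Here $r\geq1$, and $\tau$ is an irreducible representation of $\GL_r$.

If $\tau$ has no Iwahori-fixed vector, neither has the piece. Otherwise the piece embeds in a representation induced from $\GL_1\times\GL_{n-1}$, with an unramified character on $\GL_1$. Its Iwahori-fixed vectors are then killed by a central element $\prod_i(X_i-y)$, with $y\in\C^\times$. Let $z$ be the product, over all such pieces, of $\prod_i(X_i-y)(X_i^{-1}-y)$.

For any smooth representation of $H$, the Jacquet map is injective on $I$-fixed vectors. It intertwines the action of $\cS$ with the action of the same Laurent polynomials through the Iwahori--Hecke algebra of $\GL_n$ (see \cite[\S7]{BK}; the Jacquet module is normalized). This proves the first assertion. If $W_u|_{\GL_n}=0$, then $W_{zu}|_{\GL_n}=0$, so the image of $zu$ in $\cG$ is zero. Thus $zu=0$, and the same holds if $\cG=0$.
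\end{proof}

\begin{lem}\label{lem:local}
Let $\Pi$ be of Whittaker type, $v\in\Pi$ and $0\leq r\leq n$. Let $W'$ be a smooth vector of $\mathrm{Ind}_{U_n}^{\GL_n}\psi^{-1}$. There are a linear combination $v'$ of $U$-translates of $v$ and a constant $C>0$ such that
\[
\int_{U_n\backslash\GL_n}W_{v'}(g)W'(g)|\det g|^{s}dg=C\int_{U_r\backslash\GL_r}W_v(h)W'(h)|\det h|^{s-n+r}dh
\]
whenever the right side converges absolutely. The combination and $C$ depend only on open compact subgroups fixing $v$ and $W'$.
\end{lem}

\begin{proof}
We construct vectors $v_r=v,v_{r+1},\dots,v_n=v'$. Let $u(y)\in U$, for $y\in E^i$, lift the unipotent radical of $P_{i+1}$. For $g\in\GL_i$ with last row $g_i$, we have $W(gu(y))=\psi_E(g_iy)W(g)$. By Fourier inversion, a combination of such translates multiplies $W|_{\GL_i}$ by any given Schwartz function of $g_i$.

Choose an open compact subgroup $J\subset\GL_i$ fixing $v_{i-1}$ and $W'$. Choose $v_i$ so that $W_{v_i}|_{\GL_i}$ is $W_{v_{i-1}}|_{\GL_i}$ times the characteristic function of $P_iJ$. The integral for $v_i$ over $U_i\backslash\GL_i$ is then a positive multiple of the integral for $v_{i-1}$ over $U_{i-1}\backslash\GL_{i-1}$, with $s$ lowered by $1$.
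\end{proof}

\section{Zeta integrals}

In this section $\Pi$ is a standard module with generic $\pi_0$ and parameter $\phi$. We attach a rational function to each $R_m$-fixed vector, and prove a functional equation and a non-vanishing statement for it.

Let $l'$ be a $\psi^{-1}$-Whittaker functional on $\tau_x$. For $v\in\Pi$ and a polynomial section $f_s$ of $\mathrm{Ind}_{P_H}^H(\tau_x|\det|^s)$, put
\[
\Psi(v,f_s)=\int_{(U\cap H)\backslash H}W_v(h)\,l'(f_s(h))\,dh .
\]
This converges for large $\mathrm{Re}\,s$ and is $H$-invariant. It is rational in $q^{-s}$, with a denominator independent of $v$ and $f_s$. See \cite{BAS}; these properties follow from the asymptotic expansion of $W_v$ \cite{CS,LM09}.

Let $v\in\Pi^{R_m}$, and let $f^m_s$ be the $R_m$-fixed section with $l'(f^m_s(1))=1$. This section exists if $x$ is in general position or $|x_1|\leq\dots\leq|x_n|$. The Iwasawa decomposition and the formula for spherical Whittaker functions show that $\Psi(v,f^m_s)$ is a positive multiple of $Z(v;xq^{-s})$, where
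\[
Z(v;X)=\sum_{\lambda_1\geq\dots\geq\lambda_n}W_v(\p^\lambda)\,\delta_H^{-1/2}(\p^\lambda)\,s_\lambda(X).
\]
In this sum $\lambda_n$ is bounded below. By the asymptotic expansion, it represents a symmetric rational function. We normalize it as
\[
\Phi(v)=\Phi(v;X)=Z(v;X)\,\frac{\prod_iA(X_i)}{D(q^{-1/2}X)} .
\]
The map $\Phi$ is $\cS$-linear, and $\Phi(\eta v)=q^{n^2/2}\det X\cdot\Phi(v)$. It vanishes at $v$ if and only if $W_v|_{\GL_n}=0$. The Schur polynomials are linearly independent, so
\begin{equation}\label{eq:supp}
\Phi(v)\in\C[[X]]\iff W_v(g)=0\text{ for all $g\in\GL_n$ with last row outside }\ri^n .
\end{equation}
In that case the constant term of $\Phi(v)$ is $W_v(1)$. By Lemma~\ref{lem:K}~(i), this condition holds for all $K_m$-fixed $v$.

When $e=1$ we have a second level raising operator, $\theta=\pr_{R_{m+1}}:\Pi^{R_m}\to\Pi^{R_{m+1}}$.

\begin{lem}\label{lem:theta}
We have $\Phi(\theta v)=\vartheta\,\Phi(v)$, where $\vartheta$ is a polynomial independent of $\Pi$ and $v$. It has degree at most $1$ in each $X_i$, and $\vartheta(0)\neq0$.
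\end{lem}

\begin{proof}
We have $\Psi(\theta v,f^{m+1}_s)=\Psi(v,\pr_{R_m}f_s^{m+1})$. So $\vartheta$ is a positive multiple of the average over $R_m$ of the $R_{m+1}$-spherical vector in the principal series of $H$.

The groups $R_m$ and $R_{m+1}$ stabilize lattices $\Lambda$ and $\Lambda'$ in $b_0^\perp$ with $\p\Lambda\subset\Lambda'\subset\Lambda$. Let $g\in R_m$ lie in $(U\cap H)\p^\lambda R_{m+1}$. Intersecting $\p\Lambda\subset g\Lambda'\subset\Lambda$ with the standard flag shows that $\lambda\in\{0,1\}^n$. So $\vartheta$ is a non-negative combination of the corresponding $X^\lambda$, and $\lambda=0$ occurs.
\end{proof}

\begin{prop}\label{prop:fe}
There is an integer $i_0$, independent of $\pi$ and $m$, with the following property. For every irreducible tempered generic $\pi$ and every level $m$, there is $C\in\C^\times$ such that
\[
\Phi(v;X^{-1})=C\,(\det X)^{c+i_0-m}\,\Phi(v;X),\qquad v\in\pi^{R_m}.
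\]
\end{prop}

We shall see in Theorem~\ref{thm:temp} that $i_0=0$.

\begin{proof}
Let $\cM^*$ be the intertwining operator for $P_H$, multiplied by the local coefficient. The functional equation of $\Psi$ states that $\Psi(v,\cM^*f_s)$ equals $\Psi(v,f_s)$ times a $\gamma$-factor. By Cheng and Wang \cite{CW}, this factor is $\gamma(s+\frac12,\phi\otimes\phi_{\tau_x},\psi_E)$, up to normalization.

Take $x$ in general position and put $X=xq^{-s}$. The normalizing factors, and any change of additive characters, contribute a constant times a monomial in $X$ that is independent of $\pi$ and $m$. We ignore such factors. Since $L(s,\phi^\vee)=L(s,\phi)$, the $\gamma$-factor is
\[
(\det X)^c\prod_iA(X_i)/A(X_i^{-1}).
\]
The local coefficient is a product of abelian $\gamma$-factors, and equals $D(X)/D(q^{-1/2}X^{-1})$. A fixed representative of the Weyl element lies in $\eta^{-(m+d)}R_m$. So the Gindikin--Karpelevich formula shows that the unnormalized operator sends $f^m_s$ to
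\[
(\det X)^{m}D(q^{-1/2}X)/D(X)
\]
times the spherical section with parameter $X^{-1}$. Combining these gives the assertion with an undetermined monomial. That monomial is symmetric, and so is a power of $\det X$.
\end{proof}

\begin{prop}\label{prop:nonzero}
Let $m$ be a level and $x\in\Omega$. There is a vector $v$ such that $s\mapsto\Phi(v;xq^{-s})$ has a non-zero value or a pole at $s=0$. It can be taken in $\Pi^{R_m}$ if $x\in\Omega^\circ$, and in $\Pi^{R_m}\cup\Pi^{R_{m+1}}$ otherwise.
\end{prop}

\begin{proof}
We may assume that $|x_1|\leq\dots\leq|x_n|$. Write $\Pi=\tau\rtimes\pi_0$, where $\tau$ is a representation of $\GL_r$. Both $\tau_x$ and $\tau^*=\tau_k^*|\det|^{-\sigma_k}\times\dots\times\tau_1^*|\det|^{-\sigma_1}$ are induced representations of Langlands type. In
\[
\prod_iA(x_iq^{-s})^{-1}=L(s+\tfrac12,\tau\times\tau_x)\,L(s+\tfrac12,\phi_{\pi_0}\otimes\phi_{\tau_x})\,L(s+\tfrac12,\tau^*\times\tau_x),
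\]
only the last factor can have a pole at $s=0$. Let $o\geq0$ be the order of that pole. Since $D(q^{-1/2}x)\neq0$, it suffices to find $v$ such that $Z(v;xq^{-s})$ has a pole of order at least $o$. Here a pole of order $0$ means a non-zero value.

We first find some integral $\Psi$ with a pole of order $o$, following \cite[(9.1)]{JPSS83}. Suppose that $r>0$. Let $P'=M'N'$ be the parabolic subgroup from which $\tau\rtimes\pi_0$ is induced. Its modulus character on $\GL_r$ is $|\det|^{2n+1-r}$. Take $f\in\Pi$ supported on the open cell $P'wN'$, with $f(wu)=\xi(u)f_0$ for some $\xi\in C_c^\infty(N')$ and a pure tensor $f_0$. The substitution $u\mapsto huh^{-1}$ in the Jacquet integral gives
\[
W_f(h)=|\det h|^{(2n+1-r)/2}\,W^*(h)\,\varphi(h_r),\qquad h\in\GL_r .
\]
Here $h_r$ is the last row of $h$, $W^*$ is an arbitrary Whittaker function of $\tau^*$, and $\varphi$ is a Fourier transform of $\xi$. The Schwartz function $\varphi$ on $E^r$ is also arbitrary.

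Let $W'$ be a Whittaker function of $\tau_x$. Apply Lemma~\ref{lem:local} to $f$ and $W'$, and then take a section supported on a small neighborhood of the base point of $P_H\backslash H$. This produces an integral $\Psi$ which is a positive multiple of
\[
\int_{U_r\backslash\GL_r}W'(h)\,W^*(h)\,\varphi(h_r)\,|\det h|^{s+\frac12-\frac{n-r}2}dh .
\]
If $r<n$, we can take $\varphi(h_r)=1$ on the support of $W'$. So we obtain all the Rankin--Selberg integrals of the pair $(\tau_x,\tau^*)$ at $s+\frac12$. For representations of Langlands type, these generate the fractional ideal of $L(s+\frac12,\tau^*\times\tau_x)$ \cite[(9.4)]{JPSS83}. One of them therefore has a pole of order $o$. If $r=0$, then $o=0$, and Lemma~\ref{lem:local} produces a non-zero constant integral.

Let $o'\geq o$ be the largest order of a pole at $s=0$ among all the integrals $\Psi$. The coefficient of $s^{-o'}$ is a non-zero $H$-invariant pairing on $\Pi\times\Sigma_x$. By Lemma~\ref{lem:cyclic}, it is non-zero on a pair whose second member is one of the stated spherical vectors. Averaging the first member over $R_m$ or $R_{m+1}$ gives $v$.
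\end{proof}

\section{Tempered representations}

In this section $(\pi,V)$ is irreducible and tempered. We determine the $\cS$-module $V^{R_m}$, and then its subspace $V(m)$.

Matrix coefficients of $\pi$ at dominant $\p^\lambda$ are bounded by $\delta_B^{1/2}(\p^\lambda)$ times a polynomial in $\lambda$ \cite{Wald}. Whittaker functions obey the same bound \cite{LM09}. Because $\delta_B(\p^\lambda)=q^{-\sum\lambda_i}\delta_H(\p^\lambda)$, this has two consequences.
\begin{itemize}
\item Matrix coefficients of $\pi$ restrict to Harish-Chandra Schwartz functions on $H$.
\item For generic $\pi$, the series $Z(v;X)$ converges for $0<|X_i|<q^{1/2}$, and $\Psi$ converges at $s=0$ for $x\in\T$.
\end{itemize}
For $v\in V^{R_m}$, let $\hat f_v$ be the spherical transform of $h\mapsto\langle\pi(h)v,v\rangle$. It is a continuous Weyl invariant function on $\T$, and
\begin{equation}\label{eq:planch}
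\langle Sv,v\rangle=C\int_\T S\,\hat f_v\,|\mathbf c_H|^{-2}dX,\qquad S\in\cS,
\end{equation}
where $C>0$ depends only on the measures.

\begin{lem}\label{lem:inj}
The $\cS$-module $V^{R_m}$ is torsion free. It is zero if $\pi$ is not generic. If $\pi$ is generic, then $\Phi$ is injective on it.
\end{lem}

\begin{proof}
Suppose that $zv=0$ with $0\neq z\in\cS$. Applying (\ref{eq:planch}) to all multiples of $z$ gives $z\hat f_v=0$. So $\hat f_v=0$, and $\langle v,v\rangle=0$. The other assertions follow from Lemma~\ref{lem:torsion}.
\end{proof}

From now on $\pi$ is generic.

\begin{lem}\label{lem:monomial}
A Laurent polynomial $g$ with no zero on $\Omega^\circ\cup(\Omega^\circ)^{-1}$ is a monomial times a product of powers of the $1+X_i$. If it has no zero on $\Omega\cup\Omega^{-1}$, it is a monomial.
\end{lem}

\begin{proof}
We may assume that no $1+X_i$ divides $g$. Take $x'=(x_2,\dots,x_n)$ on the unit torus, with all $x_i\neq-1$ and $g(-1,x')\neq0$. For every $x_1\neq0,-1$, the point $(x_1,x')$ lies in $\Omega^\circ$ or in its inverse. So $g(X_1,x')$ has no zero in $\C^\times$, and is a monomial in $X_1$. These $x'$ are Zariski dense, so only one power of $X_1$ occurs in $g$. The same holds for each variable. Finally, each $1+X_i$ has zeros on $\Omega$.
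\end{proof}

\begin{prop}\label{prop:image}
Write $m-c-i_0=2j'+\epsilon'$ with $\epsilon'\in\{0,1\}$. Then
\[
\Phi(V^{R_m})=(\det X)^{j'}\Theta^{\epsilon'}\cS .
\]
If $e=2$, then $\epsilon'=0$. If $e=1$, then $\vartheta$ is a constant multiple of $\Theta$.
\end{prop}

\begin{proof}
Each $\Phi(v)$ is regular on $\Omega$ by convergence, and on $\Omega^{-1}$ by Proposition~\ref{prop:fe}. Applying Lemma~\ref{lem:monomial} to its reduced denominator, we see that $\Phi(v)$ is a Laurent polynomial. The ring $\C[X^{\pm1}]$ is finite over $\cS$, so $\Phi(V^{R_m})$ is a finitely generated $\cS$-module. It is non-zero by Proposition~\ref{prop:nonzero}.

Let $x\in\T$ be in general position, and let $w$ be in the Weyl group. Then $\Sigma_x\simeq\Sigma_{wx}$ is irreducible, so $\dim\mathrm{Hom}_H(\pi\otimes\Sigma_x,\C)\leq1$ by \cite{AGRS}. Hence the functionals $Z(\,\cdot\,;x)$ and $Z(\,\cdot\,;wx)$ on $V^{R_m}$ are linearly dependent. It follows that all ratios $\Phi(v)/\Phi(v')$ are Weyl invariant, and so lie in the fraction field of $\cS$.

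Since $\cS$ is factorial, we can write $\Phi(V^{R_m})=\Phi_m\mathfrak a_m$, where $\mathfrak a_m\subset\cS$ is an ideal whose elements have no common factor. The common zeros of $\mathfrak a_m$ in $(\C^\times)^n$ have codimension at least $2$. So $\Phi_m$ is a symmetric Laurent polynomial. It satisfies the functional equation of Proposition~\ref{prop:fe}. It has no zero on $\Omega^\circ$ by Proposition~\ref{prop:nonzero}, and hence none on $(\Omega^\circ)^{-1}$. By Lemma~\ref{lem:monomial} and the functional equation, we may take
\[
\Phi_m=(\det X)^{j_m}\Theta^{\epsilon_m},\qquad\epsilon_m\geq0,\qquad2j_m+\epsilon_m=m-c-i_0 .
\]

Suppose that $e=2$. Then $\Phi(V^{R_m})$ has no common zero on $\Omega$. So $\epsilon_m=0$. Moreover $\mathfrak a_m=\cS$, because every Weyl orbit meets $\Omega$.

Suppose that $e=1$ and $m-c-i_0$ is even. Then $\epsilon_{m+1}$ is odd, so $\Phi(V^{R_{m+1}})$ vanishes on $\Omega\smallsetminus\Omega^\circ$. By Proposition~\ref{prop:nonzero}, $\Phi(V^{R_m})$ has no common zero on all of $\Omega$. Again $\epsilon_m=0$ and $\mathfrak a_m=\cS$.

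Now choose $v$ with $\Phi(v)=(\det X)^{j_m}$. Then $\Phi(\theta v)=\vartheta\,(\det X)^{j_m}$ is divisible by $\Theta^{\epsilon_{m+1}}$. By Lemma~\ref{lem:theta}, $\epsilon_{m+1}=1$ and $\vartheta\in\C^\times\Theta$. It follows that $\mathfrak a_{m+1}$ contains a non-zero constant. All levels of this parity are related by powers of $\eta$, so the proof is complete.
\end{proof}

The next proposition plays the role of the $\eta$-principle of \cite{RS} and of the criterion for oldforms in \cite[\S4]{M1}.

\begin{prop}\label{prop:eta}
Suppose that $\omega_\pi$ is trivial on $E^1_{m+d}$. Then
\[
V(m)=\{v\in V^{R_m}\mid\Phi(v)\in\C[X]\}.
\]
\end{prop}

\begin{proof}
The inclusion $\subset$ follows from (\ref{eq:supp}). Conversely, let $\Phi(v)$ be a polynomial, and suppose first that $v$ is fixed by $\eta^{-1}K_{m+2}\eta$. By Lemma~\ref{lem:K}~(ii),
\[
\pr_\Gamma v=\pr_{K_m\cap N}v .
\]
On $\GL_n$, the operator $\pr_{K_m\cap N}$ multiplies a Whittaker function by the characteristic function of the matrices with integral last row. So, by (\ref{eq:supp}), the vector $u=v-\pr_\Gamma v$ satisfies $W_u|_{\GL_n}=0$.

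Since $I\subset\Gamma\cap H$, Lemma~\ref{lem:torsion} gives $zu=0$. Then $z\,\pr_{R_m}u=0$, and Lemma~\ref{lem:inj} gives $\pr_{R_m}u=0$. That is,
\[
v=\pr_{R_m}\pr_\Gamma v .
\]
Both operators are orthogonal projections, so $\pr_\Gamma v=v$. By Lemma~\ref{lem:K}~(i), $v\in V(m)$.

In general $v$ is fixed by $\eta^{-i}K_{m+2i}\eta^i$ for some $i$. If $i\geq1$, the case just treated applies to $\eta^{i-1}v$ at level $m+2i-2$, and lowers $i$ by one. We conclude by induction.
\end{proof}

\begin{thm}\label{thm:temp}
We have $i_0=0$, and $c$ is a level. For each level $m$, the map $\Phi$ gives isomorphisms
\[
V^{R_m}\simeq(\det X)^j\Theta^\epsilon\cS,\qquad V(m)\simeq(\det X)^j\Theta^\epsilon\cS_j .
\]
\end{thm}

\begin{proof}
Take for $\pi$ the generic summand of a unitary principal series whose inducing character is trivial on the maximal compact subgroup of the torus. Then $c=0$ and $\omega_\pi=1$. By Lemma~\ref{lem:K}~(iii) and Lemma~\ref{lem:inj}, $\dim V(m)=1$ for the levels $m\leq1$. By Propositions~\ref{prop:image} and~\ref{prop:eta}, this dimension equals $\dim\cS_{j'}$. So $\lfloor(m-i_0)/2\rfloor=0$ for these levels.

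If $e=1$, the two levels $m=0,1$ give $i_0=0$. If $e=2$, the level $m=0$ suffices, because $i_0$ is even by Proposition~\ref{prop:image}.

For general $\pi$, the first isomorphism and the divisibility of $c$ by $e$ now follow from Lemma~\ref{lem:inj} and Proposition~\ref{prop:image}. The polynomials in $(\det X)^j\Theta^\epsilon\cS$ form the subspace $(\det X)^j\Theta^\epsilon\cS_j$. So (\ref{eq:supp}) gives $V(m)=0$ for $m<c$. For $m\geq c$ we apply Lemma~\ref{lem:center} and Proposition~\ref{prop:eta}.
\end{proof}

\section{Main theorems}

We pass from tempered representations to standard modules by varying $s$. A formula for the norm of the newform then tells us what survives in the Langlands quotient.

Let $\bPi$ be the representation over $\cB$ obtained by inducing with the universal unramified twist. It specializes to $\Pi_s$ at $s$. For every open compact $K$, the module $\bPi^K$ is free of finite rank over $\cB$, and specializes to $\Pi_s^K$. This follows from its decomposition along double cosets. The imaginary $s$ are Zariski dense in $\mathrm{Spec}\,\cB$.

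\subsection{Multiplicity one, and generic representations}

\begin{thm}\label{thm:std}
Let $\Pi=\Pi_\sigma$ be a standard module. If $\pi_0$ is not generic, then $\Pi^{K_m}=0$ for all $m$.

If $\pi_0$ is generic, then $\Pi^{K_c}$ is spanned by one vector $v$, and $\Phi(v)=W_v(1)\neq0$. For every level $m$, we have $\Pi^{K_m}=0$ if $m<c$, and otherwise
\[
\cS_j\longrightarrow\Pi^{K_m},\qquad S\longmapsto\eta^jS\theta^\epsilon v
\]
is an isomorphism.
\end{thm}

\begin{proof}
The dimension of $\Pi_s^{K_m}$ does not depend on $s$, so we compute it at imaginary $s$. By (L2), Lemma~\ref{lem:inj} and Theorem~\ref{thm:temp}, it is $0$ if $\pi_0$ is not generic, and $\dim\cS_j$ otherwise.

Suppose that $\pi_0$ is generic. Let $\mathbf v$ be a basis of $\bPi^{K_c}$, with specializations $v_s\neq0$, and put $\rho(s)=l_s(v_s)\in\cB$. For $\mathbf u\in\bPi^{R_m}$, the series $\Phi(\mathbf u)$ has coefficients in $\cB$. Some $\eta^i\mathbf u$ is fixed by $K_{m+2i}$. So at imaginary $s$ the specializations of $\Phi(\mathbf u)$ lie in one finite dimensional subspace of $(\det X)^j\Theta^\epsilon\cS$. By density,
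\begin{equation}\label{eq:family}
\Phi(\mathbf u)\in(\det X)^j\Theta^\epsilon(\cB\otimes\cS).
\end{equation}
By Theorem~\ref{thm:temp}, the following hold at imaginary $s$, and therefore over $\cB$:
\begin{equation}\label{eq:rel}
\begin{gathered}
\Phi(\mathbf v)=\rho,\qquad\Phi(\mathbf u)\,\mathbf v=\rho\,\mathbf u\quad(\mathbf u\in\bPi^{R_c}),\\
\eta^jS\theta^\epsilon\mathbf v\in\bPi^{K_m}\quad(S\in\cS_j).
\end{gathered}
\end{equation}
In the second identity $\Phi(\mathbf u)\in\cB\otimes\cS$ acts as a Hecke operator. That identity holds at imaginary $s$ because both sides have the same image under $\Phi$.

Now specialize at $\sigma$. By (\ref{eq:family}), $\Phi(\Pi^{R_c})$ is an ideal of $\cS$. If $e=1$, then $\Phi(\Pi^{R_{c+1}})$ vanishes on $\Omega\smallsetminus\Omega^\circ$. So Proposition~\ref{prop:nonzero} shows that this ideal has no zero on $\Omega$. It is therefore $\cS$.

Choose $\mathbf u\in\bPi^{R_c}$ whose specialization $u$ satisfies $\Phi(u)=1$. Then (\ref{eq:rel}) gives $v_\sigma=\rho(\sigma)u$. Since $v_\sigma\neq0$, we obtain $\rho(\sigma)\neq0$.

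Finally, $\Phi(\eta^jS\theta^\epsilon v_\sigma)$ is a non-zero constant times $(\det X)^j\Theta^\epsilon S$. So the map in the theorem is injective, and it is bijective by dimension.
\end{proof}

By (L1), this proves Theorem~\ref{thm:B}. Since taking $K_m$-invariants is exact, it also gives the following corollary, which contains Theorem~\ref{thm:A}~(ii).

\begin{cor}\label{cor:mult}
Let $(\pi,V)$ be irreducible, with $V(m)\neq0$ for some $m$. Then $\pi_0$ is generic, $N_\pi=c$, and $V(c)$ is a line $\C v$. Moreover $V(m)=\eta^j\cS_j\theta^\epsilon v$ for all levels $m\geq c$.
\end{cor}

\subsection{The norm of the newform}

From now on $\pi_0$ is generic. We write $\langle\ ,\ \rangle$ for the invariant sesquilinear pairing of $\Pi_s$ with $\Pi_{-\bar s}$. For imaginary $s$ it is an inner product. The polynomial $A$ is that of $\phi_s$.

\begin{prop}\label{prop:norm}
There is $\kappa_m>0$ such that, for all imaginary $s$ and all $u\in\Pi_s^{R_m}$,
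\[
\langle u,u\rangle=\kappa_m\int_\T|\Phi(u)|^2\prod_{i<i'}(Y_i-Y_{i'})^2\prod_i\frac{|1-X_i^e|^2}{|A(X_i)|^2}\,dX .
\]
\end{prop}

\begin{proof}
By the estimates in section 5, the integrals
\[
\beta(u,u')=\int_{N_H}\langle yu,u'\rangle\,dy,\qquad\beta'(u,u')=\int_{U_n\backslash\GL_n}W_u(g)\overline{W_{u'}(g)}\,|\det g|^{-n}dg
\]
converge absolutely. Both are forms on $(\Pi_s)_{N_H}$ which are invariant under $N$ and transform by $|\det|^n$ under $\GL_n$. By Frobenius reciprocity, such a form on $\cG\times(\Pi_s)_{N_H}$ amounts to a Whittaker functional on $\Pi_s$. Hence $\beta=\kappa(s)\beta'$ on $\cG\times(\Pi_s)_{N_H}$, for some constant $\kappa(s)$.

We claim that $\kappa(s)$ is independent of $s$. Consider the sections supported on the open Bruhat cell, viewed as compactly supported functions on the unipotent radical. On this space the action of $U$, the inner product and $l_s$ do not depend on $s$. So neither does $\beta$.

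Fix two imaginary values of $s$, and such a section $f$ with $l_s(f)\neq0$. Replace $f$ by its $\psi^{-1}$-twisted average over a large open compact subgroup of $U$. Its image then lies in $\cG$ for both values, because the quotient by $\cG$ has no Whittaker functional. Apply Lemma~\ref{lem:local} with $r=0$ and $W'=\overline{W_f}$. We get one combination $f'$ of $U$-translates of $f$ such that $\beta'(f',f)=C|l_s(f)|^2\neq0$ for both values. This proves the claim.

Now let $u\in\Pi_s^{R_m}$. The function $g\mapsto|\det g|^{-n/2}\beta(gu,u)$ is the constant term along $P_H$ of the Schwartz function $h\mapsto\langle hu,u\rangle$. So its spherical transform is $\hat f_u$. Let a symmetric Laurent polynomial $S$ act on the image of $u$ in the normalized Jacquet module, as a spherical Hecke operator of $\GL_n$. The Plancherel formula for $\GL_n$ and the orthogonality of Schur polynomials give
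\[
\beta(Su,u)=C_1\int_\T S\,\hat f_u\,|\mathbf c_n|^{-2}dX,\qquad\beta'(Su,u)=C_2\int_\T S\,|Z(u)|^2|\Delta|^2dX,
\]
where $\Delta=\prod_{i<i'}(1-X_i/X_{i'})$.

By Lemma~\ref{lem:torsion}, we have $\beta(Su,u)=\kappa\,\beta'(Su,u)$ whenever $S$ is a multiple of $z$. Therefore $\hat f_u|\mathbf c_n|^{-2}=C_3|Z(u)|^2|\Delta|^2$, with $C_3$ independent of $s$ and $u$. Substitute this into (\ref{eq:planch}), and use
\[
|\Delta D|^2=\prod_{i<i'}(Y_i-Y_{i'})^2\prod_i|1-X_i^e|^2\qquad\text{on }\T.\qedhere
\]
\end{proof}

Let $s$ be imaginary, and put $a_i=q^{-1/2}\alpha_i$, so that $|a_i|<1$. For $\nu\in\{1,2\}$, define a bilinear form on $\C[Y]$, where $Y=X+X^{-1}$, by
\[
(g,g')_\nu=\int_{|X|=1}g(Y)g'(Y)\,\frac{|1-X^\nu|^2}{|A(X)|^2}\,dX .
\]
The circle has total mass $1$. Let $\C[Y]_{<r}$ be the space of polynomials of degree less than $r$. Let $G_\nu$ be the Gram matrix of $1,Y,\dots,Y^{n-1}$.

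Multiplication by $\prod_{i<i'}(Y_i-Y_{i'})$ identifies $\cS_j$ with $\bigwedge^n\C[Y]_{<n+j}$. Expand the determinants in Proposition~\ref{prop:norm}. We find that the inner product on $\cS_j\theta^\epsilon v_s$ is, in a real basis of $\cS_j$, a constant times
\begin{equation}\label{eq:wedge}
|\rho(s)|^2\,{\textstyle\bigwedge^n}(\ ,\ )_\nu,\qquad\nu=e\ \text{ if }\epsilon=0,\qquad\nu=2\ \text{ if }\epsilon=1 .
\end{equation}
Here and below, constants are non-zero and independent of $s$.

By Weyl's integration formula, $\det G_2$ is a constant times $\int\prod_i\det(1-a_ig)^{-1}dg$ over the compact group $\mathrm{Sp}(2n)$. Likewise, $\det G_1$ is a constant times $A(1)$ times the same integral over $\mathrm{SO}(2n+1)$. These integrals are the Molien series for the invariants of $2n+1$ vectors.

By the fundamental theorems of invariant theory \cite{Weyl}, the pairings of these vectors are algebraically independent. They generate the symplectic invariants. The invariants of $\mathrm{SO}(2n+1)$ form a free module over the ring they generate, with basis $1$ and the determinant. Hence
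\begin{equation}\label{eq:det}
\det G_2=\frac{\text{const}}{\prod_{i<i'}(1-a_ia_{i'})},\qquad\det G_1=\frac{\text{const}\cdot(1+a_1\cdots a_{2n+1})}{A(-1)\prod_{i<i'}(1-a_ia_{i'})} .
\end{equation}
The product $a_1\cdots a_{2n+1}$ is independent of $s$ and has absolute value less than $1$. So $\det G_e$ is a constant multiple of $Q(s)^{-1}$, where
\[
Q(s)=L(1,\As^-\phi_{s,\ur})^{-1}\in\cB .
\]
The factors of $Q$ have the form $1-yq^{-\xi(s)}$, with $|y|<1$ and $\xi$ a linear form. Each $\xi$ is zero, positive or negative on the positive chamber. Write $Q=Q_0Q_+Q_-$ accordingly. For imaginary $s$ we have $Q_-=\overline{Q_+}$.

\begin{prop}\label{prop:rho}
We have $\rho\in\cB^\times Q_+$.
\end{prop}

\begin{proof}
The function $\langle v_s,v_{-\bar s}\rangle$ lies in $\cB$. It has no zero, because the pairing of the $K_c$-fixed lines is perfect. So it is a monomial. It is positive at imaginary $s$, and hence is constant.

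Put $\rho^*(s)=\overline{\rho(-\bar s)}$. By (\ref{eq:wedge}) with $m=c$, we get $\rho\rho^*=\text{const}\cdot Q_+Q_-$ at imaginary $s$, and hence in $\cB$.

Apply Theorem~\ref{thm:std} to all unitary unramified twists of the $\tau_i$. It shows that $\rho$ has no zero in the positive chamber. Every irreducible factor of $Q_-$ has a zero there. So $\rho$ is prime to $Q_-$, and in the same way $\rho^*$ is prime to $Q_+$. The claim follows.
\end{proof}

\subsection{Newforms and oldforms for non-generic representations}

\begin{proof}[Proof of Theorem~\ref{thm:A} (i)]
By Corollary~\ref{cor:mult}, we may assume that $\pi_0$ is generic. Then $\pi$ has a newform if and only if $\cM(\sigma)v_\sigma\neq0$.

Let $v'_s$ and $\rho'$ be the analogues of $v_s$ and $\rho$ for the family $\Pi'_s$. This family has the same parameter $\phi_s$ and opposite exponents. So Proposition~\ref{prop:rho} gives $\rho'\in\cB^\times Q_-$.

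Write $\cM(s)v_s=\mu(s)v'_s$. By (L4) we have $\rho=C(s)\mu(s)\rho'$, and so
\[
\mu(s)\in\cB^\times\cdot Q_+(s)\,L(0,\fn_+)\cdot\frac{L(1,\fn_-)^{-1}}{Q_-(s)} .
\]
The factors $Q_+$ and $L(0,\fn_+)$ are finite and non-zero at $\sigma$.

Let $\fn_-^\ur=\fn_-\cap\As^-\phi_{s,\ur}$. This is a subrepresentation of $\fn_-$, and $Q_-=L(1,\fn_-^\ur)^{-1}$. Therefore $L(s',\fn_-^\ur)/L(s',\fn_-)$ is a polynomial in $q^{-es'/2}$ with coefficients in $\cB$. Its value at $s'=1$ is the last factor in the formula for $\mu$.

So $\mu(\sigma)\neq0$ if and only if, for $s=\sigma$, the functions $L(s',\fn_-)$ and $L(s',\fn_-^\ur)$ have the same order at $s'=1$. The summands $\mathfrak m$ and $\fn_+$ contribute no pole at $s'=1$. This is therefore the stated condition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A} (iii)]
The hermitian dual of $\pi$ is an irreducible subrepresentation of $\Pi_{-\sigma}$. It has a non-zero $K_c$-fixed vector and no fixed vector of lower level. So it contains $v_{-\sigma}$ as its newform.

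Apply Corollary~\ref{cor:mult} to $\pi$ and to its hermitian dual. It shows that $\dim V(m)$ is the rank at $s=\sigma$ of the matrix
\[
\mathcal H(s)=\bigl(\langle S\theta^\epsilon v_s,\,S'\theta^\epsilon v_{-\bar s}\rangle\bigr)_{S,S'},
\]
where $S$ and $S'$ run over a real basis of $\cS_j$. The entries of $\mathcal H$ lie in $\cB$. For imaginary $s$, the product $|\rho|^2\det G_e$ is constant. So (\ref{eq:wedge}) and (\ref{eq:det}) give
\begin{equation}\label{eq:H}
\mathcal H(s)=\text{const}\cdot A(-1)^\epsilon\cdot(\det G_\nu)^{-1}\,{\textstyle\bigwedge^n}(\ ,\ )_\nu .
\end{equation}

To continue the right side to $\sigma$, we use the Bernstein--Szeg\H{o} polynomials \cite[\S2.6]{Szego}. Put $\tilde A=(1+X)^{2-\nu}A$, and for $r\in\Z$ put
\[
p_r(Y)=\frac{X^{r+1}\tilde A(X^{-1})-X^{-r-1}\tilde A(X)}{X-X^{-1}}\in\cB[Y].
\]
For $r\geq n$, the polynomial $p_r$ has degree $r$. Its leading coefficient $k_r$ is $1$, except that $k_n=1+a_1\cdots a_{2n+1}$ when $\nu=1$. For imaginary $s$, a direct substitution gives
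\[
(p_r,g)_\nu=2\int_{|X|=1}g(Y)\,\frac{X^r-X^{r+\nu}}{A(X)}\,dX .
\]
If $\deg g\leq r$, this is twice the coefficient of $Y^r$ in $g$. So, for $r\geq n$, $p_r$ is orthogonal to $\C[Y]_{<r}$, and $(p_r,p_r)_\nu=2k_r$.

In the $\cB$-basis $1,\dots,Y^{n-1},p_n,\dots,p_{n+j-1}$, the Gram matrix is thus $G_\nu\oplus G'$, where $G'$ is a constant invertible diagonal matrix of size $j$. By Jacobi's identity for complementary minors, up to signs and reordering,
\begin{equation}\label{eq:jacobi}
(\det G_\nu)^{-1}{\textstyle\bigwedge^n}(G_\nu\oplus G')=\bigoplus_i{\textstyle\bigwedge^i}(G_\nu^{-1})\otimes{\textstyle\bigwedge^i}G' .
\end{equation}
The Christoffel--Darboux formula reads
\[
\sum_{0\leq r,r'<n}(G_\nu^{-1})_{rr'}Y^rY'^{r'}+\frac{p_n(Y)p_n(Y')}{2k_n}=\frac{p_{n+1}(Y)p_n(Y')-p_n(Y)p_{n+1}(Y')}{2(Y-Y')} .
\]
It shows that $G_\nu^{-1}$ extends to a matrix over $\cB$. So (\ref{eq:H}), with (\ref{eq:jacobi}) substituted, is an identity over $\cB$.

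Now put $s=\sigma$. If $\epsilon=1$ and $A(-1)=0$, then $\mathcal H(\sigma)=0$. Assume otherwise. The right side of the Christoffel--Darboux formula is a B\'ezoutian, whose rank is $n+1-t'$ with $t'=\deg\gcd(p_n,p_{n+1})$. Since $\deg p_n=n$, the specialization of $G_\nu^{-1}$ has rank $n-t'$.

Write $\tilde A=g_0(Y)+g_1(Y)X$. Then $p_0=g_0$ and $p_{-1}=-g_1$, and $p_{r+1}=Yp_r-p_{r-1}$ for all $r$. So $\gcd(p_n,p_{n+1})=\gcd(g_0,g_1)$, which is the largest polynomial in $Y$ dividing $\tilde A$.

If $\epsilon=0$, then $\nu=e$ and $t'=t$ by definition. If $\epsilon=1$, then $A(-1)\neq0$. So $Y+2$ does not divide $(1+X)A$, and again $t'=t$. By (\ref{eq:jacobi}),
\[
\dim V(m)=\sum_i\binom{n-t}{i}\binom{j}{i}=\binom{n-t+j}{j}.\qedhere
\]
\end{proof}

\begin{rem}
For the trivial representation we have $\phi=\phi_\ur$ and $t=n$, so every $V(m)$ is a line, as it must be.

For a second example let $n=e=1$ and $\phi=\chi\oplus\chi^{-1}\oplus\chi_0$, where $\chi$ is unramified with $\chi(\p)=-q^{-1/2}$, and $\chi_0$ is ramified. Both $L$-functions in Theorem~\ref{thm:A}~(i) have a simple pole at $s=1$. We have $A=(1+X)(1+q^{-1}X)$ and $t=1$. So this non-generic representation has a newform of level $c(\chi_0)$, and the dimensions from that level on are $1,0,1,0,\dots$. For $p\neq2$, this agrees with the last theorem of \cite{M1}.
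\end{rem}

\end{document}
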